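\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Xc}{{\cal X}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\Kc}{{\cal K}}
\newcommand{\Ic}{{\cal I}}
\newcommand{\pa}{\partial}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\begin{document}

\title{\bf Soliton Resolution in the Noncommutative\\ Abelian Sigma Model in 2+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The large-time behavior of the integrable modified $U(1)$ sigma model on noncommutative $\R^{2,1}$ has been known only for explicit solutions. We determine it for a dense $G_\delta$ subset of the energy space. There, every solution splits in the energy norm into a free wave and a sum of one-solitons. Both parts are the same in the far past and in the far future, so the classical S-matrix is trivial. For arbitrary data we prove a sharp inequality between energy, radiation and soliton content. We also show that abelian multi-solitons with poles of any order do not scatter, and that those with distinct velocities are stable.
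\end{abstract}

\section{Introduction}

Ward's modified sigma model \cite{ward} is one of the few integrable field theories in $2{+}1$ dimensions with localized solitons. Its Moyal deformation describes open $N{=}2$ strings on D2-branes in a constant $B$-field \cite{LPS}. After the deformation even the $U(1)$ model interacts and carries solitons. Lechtenfeld and Popov \cite{LP1} constructed multi-solitons by the dressing method \cite{ZS}. They showed that these fall apart into single lumps at large times, that the lumps emerge unchanged, and that their energies add up. These statements concern an ansatz with simple poles in the spectral parameter, which contains no radiation.

Related work has gone in three directions. The first is the search for further explicit solutions \cite{LP2,BW}. Double poles produce right-angle scattering of nonabelian lumps, as they do in the commutative model \cite{ward2,DT}. No such process was found for abelian lumps. It was suggested in \cite{LP2} that third-order poles might yield one, and the matter was left undecided in \cite{KLP}. The second direction is the static problem, where a uniton theory exists \cite{domrin} and the abelian solitons have a negative mode \cite{DLP}. The third is the Cauchy problem. Inverse scattering has been developed for the commutative Ward model \cite{IST}, and global existence and scattering have been studied for other equations on the Moyal plane \cite{DJ}. We know of no result on the large-time behavior of the noncommutative Ward model outside explicit families.

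Here we extend the asymptotic results of \cite{LP1} for the abelian model from multi-solitons to generic fields. No smallness, symmetry or extra regularity is assumed. For a dense $G_\delta$ set of data in the energy space we prove
\begin{equation}
i\Phi^\dagger\pa_a\Phi\ =\ \pa_a\chi+\sum_k i\Phi_k^\dagger\pa_a\Phi_k+o(1)
\qquad\textrm{in $L^2$, as } t\to\pm\infty .
\end{equation}
Here $\chi$ solves the linear wave equation and the $\Phi_k$ are one-solitons of \cite{LP1}, possibly infinitely many. The same $\chi$ and $\Phi_k$ serve at both ends of time. The method also rules out abelian soliton scattering for poles of any order, and it proves stability in spite of the negative mode.

Several ideas are borrowed. Our Lax operator is a quadratic pencil of the type familiar from the Nahm and Nahm--Schmid equations \cite{BRR}. The removal of bound states and the reconstruction of a potential from spectral data follow the pattern of Deift and Trubowitz \cite{DeT}. Our conserved functionals are averages of Koplienko's regularized traces \cite{kop}, and the use of semicontinuity in a sum rule is taken from Killip and Simon \cite{KS}. Soliton resolution was recently proved for two nonlocal integrable equations in $1{+}1$ dimensions \cite{GGM,GL}. As in \cite{GL}, we obtain strong convergence by showing that the pieces exhaust the energy.

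Section~2 sets up the model and its Cauchy problem. Section~3 treats bound states and dressing and ends with the precise results. The radiation field is constructed in Section~4, and the solitons are extracted in Section~5. Section~6 proves a sum rule for data that are finite matrices, and Section~7 passes to generic data. Two appendices contain the genericity arguments.

\section{The abelian model and its Cauchy problem}

\head{Definitions and notation}
The spatial coordinates obey $[x,y]=i\theta$, and $t$ is central. Rescaling $(t,x,y)$ by $\sqrt\theta$ changes neither the field equation nor the energy, so we put $\theta=1$. Fields are operators on the Fock space $\Hc$ of $a=(x+iy)/\sqrt2$, with
\begin{equation}
\pa_xf=i[y,f],\quad \pa_yf=-i[x,f],\quad \pa_u=\pa_t+\pa_y,\quad \pa_v=\pa_t-\pa_y,\quad
\int\! dx\,dy\,f=2\pi\,\Tr f .
\end{equation}
The Moyal--Weyl map identifies square-integrable functions with Hilbert--Schmidt operators. We call this space $L^2$, write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ for the operator norm, and denote the first Sobolev space by $H^1$. Since $\|f\|_\infty\le\|f\|$, both $L^2$ and $H^1$ are Banach algebras. Derivatives are distributional, and the Leibniz rule for products of $H^1$ and $L^2$ fields follows by mollification.

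The common domain $\Hc^1$ of $x$ and $y$ is compactly embedded in $\Hc$. Translations by $\vec r$ act as $f\mapsto\tau_{\vec r}f\tau_{\vec r}^\dagger$ with $\tau_{\vec r}=\e^{i(r_2x-r_1y)}$.

\head{Field equations}
For a unitary field $\Phi$ we use the hermitian currents
\begin{equation}
A=i\Phi^\dagger\pa_u\Phi,\qquad B=i\Phi^\dagger\pa_x\Phi,\qquad C=i\Phi^\dagger\pa_v\Phi ,
\end{equation}
so our $A,B$ are $i$ times those of \cite{LP1}. The field equation is $\pa_vA=\pa_xB$. Together with the identity $\pa_uB=\pa_xA+i[A,B]$ it closes on the pair $J=(A,B)$:
\begin{equation}\label{eom}
\pa_tJ\ =\ DJ+\bigl(0,\,i[A,B]\bigr),\qquad
D=\begin{pmatrix}\pa_y&\pa_x\\ \pa_x&-\pa_y\end{pmatrix}.
\end{equation}
The field equation is equivalent to $\pa_u(\Phi C\Phi^\dagger)=\pa_x(\Phi B\Phi^\dagger)$. Hence the parity $\Ic=(-1)^{a^\dagger a}$ produces a second solution,
\begin{equation}\label{sharp}
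\Phi^\sharp=\Ic\,\Phi^\dagger\Ic ,\qquad J^\sharp=\Ic\,\Phi\,(-C,B)\,\Phi^\dagger\Ic .
\end{equation}
The energy is
\begin{equation}\label{energy}
E\ =\ \pi\sum_{a=t,x,y}\|\pa_a\Phi\|^2\ =\ \frac\pi2\bigl(\|J\|^2+\|J^\sharp\|^2\bigr).
\end{equation}

\head{Global solutions}
Let $\Xc$ be the real Hilbert space of pairs of hermitian operators in $L^2$. The group $\e^{tD}$ is isometric on $\Xc$, and we call its orbits {\it free solutions}. The nonlinearity in (\ref{eom}) is a bounded quadratic map and is orthogonal to $J$. Duhamel's formula therefore gives a smooth global flow on $\Xc$ which conserves $\|J\|$. It preserves $H^1$ by Gronwall's inequality.

The {\it energy space} $\Pc$ consists of the data $(\Phi,\pa_t\Phi)$ with $\Phi$ unitary, $\Phi-1\in H^1$, and $\Phi^\dagger\pa_t\Phi\in L^2$ antihermitian. It is a complete metric space, and $(\Phi,A)$ may serve as coordinates on it. In the form
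\begin{equation}
(\pa_u\pa_v-\pa_x^2)\Phi\ =\ \pa_v\Phi\,\Phi^{-1}\pa_u\Phi-\pa_x\Phi\,\Phi^{-1}\pa_x\Phi
\end{equation}
the field equation has a locally Lipschitz right-hand side on $H^1\times L^2$, so it is locally well posed. The symmetry $\Phi\mapsto(\Phi^\dagger)^{-1}$ and uniqueness keep $\Phi$ unitary. By (\ref{energy}) the energy is conserved, so $\|\Phi-1\|$ grows at most linearly and all solutions are global.

\section{Dressing approach and main result}

\head{Linear system}
Put $X=\zeta\pa_x-\pa_u$ and $Y=\zeta\pa_v-\pa_x$. Equation (\ref{eom}) says that $X+iA$ and $Y+iB$ commute for all $\zeta$. Both $X$ and $Y$ annihilate
\begin{equation}
\omega(\zeta)\ =\ 2\zeta x+(\zeta^2-1)y+(\zeta^2+1)t ,
\end{equation}
and we have
\begin{equation}\label{comb}
\zeta X+Y=i[\omega,\cdot\,],\qquad
\bar\zeta Y-X=(1+|\zeta|^2)(\pa_t+\vec v\cdot\vec\nabla),\qquad
\vec v(\zeta)=-\frac{(\zeta+\bar\zeta,\ |\zeta|^2-1)}{1+|\zeta|^2}.
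\end{equation}
The map $\zeta\mapsto\vec v$ takes the open lower half-plane bijectively to the open unit disc. Our Lax operator is
\begin{equation}
\Omega(\zeta)\ =\ \omega(\zeta)+\zeta A+B .
\end{equation}
From (\ref{comb}) and $XB-YA=-i[A,B]$ one finds
\begin{equation}
(\pa_t+\vec v\cdot\vec\nabla)\,\Omega=[K,\Omega],\qquad K=i\,\frac{A-\bar\zeta B}{1+|\zeta|^2}.
\end{equation}
Denote a field in the moving frame by $f^\zeta(t)=\tau^\dagger_{\vec vt}f(t)\tau_{\vec vt}$, and solve $\dot g=K^\zeta g$ with $g(0)=1$. Then
\begin{equation}\label{lax}
\Omega(\zeta,t)\ =\ G\,\Omega(\zeta,0)\,G^{-1},\qquad G=\tau_{\vec vt}\,g ,
\end{equation}
and $G$ is unitary for real $\zeta$. For $H^1$ data this follows by differentiating $g^{-1}\Omega^\zeta g$. It extends to all data, domains included, because $\omega$ is closed and $J$ and $g^{\pm1}$ depend norm-continuously on the data.

\head{Bound states}
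Let $\im\mu<0$. Since $[\omega(\mu),\omega(\mu)^\dagger]=4(1+|\mu|^2)\,\im\mu$, the operator $\omega(\mu)-s$ is a multiple of a squeezed and shifted creation operator for every $s\in\C$. Its graph norm is equivalent to the norm of $\Hc^1$. It is injective, with closed range of codimension one. We call $(\mu,s)$ a {\it bound state} of $J$, and $\mu$ a {\it pole}, if
\begin{equation}\label{eig}
\Omega(\mu)\,\xi\ =\ s\,\xi\qquad\textrm{for a unit vector }\xi\in\Hc^1 .
\end{equation}
By (\ref{lax}) the bound states do not depend on time.

\head{Undressing}
Given (\ref{eig}), put $P=\xi\xi^\dagger$ and
\begin{equation}
b(\zeta)\ =\ 1+\frac{\mu-\bar\mu}{\zeta-\mu}\,P .
\end{equation}
The vector $(1-P)\Omega(\zeta)\xi$ is quadratic in $\zeta$ and vanishes at $\mu$. It equals $(\zeta-\mu)(\zeta\alpha_1+\alpha_0)$, where
\begin{equation}\label{alpha}
\alpha_1=(1-P)y\xi,\qquad \alpha_0=(1-P)(2x+\mu y+A)\xi .
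\end{equation}
Conjugation with $b$ exchanges the factors $\zeta-\mu$ and $\zeta-\bar\mu$ in the off-diagonal blocks. Thus $\widetilde\Omega=b^{-1}\Omega\,b$ is the Lax operator of the {\it undressed} currents
\begin{equation}\label{undress}
\widetilde A=A+(\mu-\bar\mu)(\alpha_1\xi^\dagger-\xi\alpha_1^\dagger),\qquad
\widetilde B=B+(\mu-\bar\mu)(\alpha_0\xi^\dagger-\xi\alpha_0^\dagger).
\end{equation}
With $\alpha_x=(1-P)x\xi$, comparison of coefficients gives
\[
(1-P)A\xi=\alpha_0-2\alpha_x-\mu\alpha_1,\qquad (1-P)B\xi=\alpha_1-\mu\alpha_0 .
\]
The same formulae with $\bar\mu$ in place of $\mu$ hold for $\widetilde J$, and the diagonal blocks are unchanged. Since $\im\langle\alpha_x|\alpha_1\rangle=\im\langle x\xi|y\xi\rangle=\frac12$, we obtain
\begin{equation}\label{step}
\|J\|^2-\|\widetilde J\|^2\ =\ 8\,\im\mu\ \im\bigl(\langle\alpha_0-2\alpha_x|\alpha_1\rangle+\langle\alpha_1|\alpha_0\rangle\bigr)\ =\ 8\,|\im\mu| .
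\end{equation}

Undressing maps solutions to solutions. Indeed, let $\xi(t)$ be the normalization of $G\xi$ for $\zeta=\mu$. By (\ref{eig}) it is continuous in $\Hc^1$, so $P$ has continuous first derivatives in $L^2$. In view of (\ref{comb}), equation (\ref{eig}) and $\dot g=K^\mu g$ are two independent combinations of
\begin{equation}
(1-P)\{(XP)+iA\}P\ =\ (1-P)\{(YP)+iB\}P\ =\ 0\qquad\textrm{at }\zeta=\mu .
\end{equation}
These conditions and their adjoints remove the poles of $b^{-1}(Xb+iAb)$ and $b^{-1}(Yb+iBb)$. Both expressions are bounded at infinity and hence independent of $\zeta$. By (\ref{comb}) they equal $i\widetilde A$ and $i\widetilde B$. So $X+i\widetilde A$ and $Y+i\widetilde B$ are conjugate to a commuting pair.

\head{Multi-solitons}
A {\it chain} is a finite sequence of successive undressings. The {\it multiplicity} $q(\mu)$ is the largest number of times that $\mu$ occurs in a chain starting from $J$. It is finite by (\ref{step}) and independent of time. A step at another pole merely conjugates $\Omega(\mu)$, so $q(\mu)\ge1$ exactly when $\mu$ is a pole of $J$.

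We call $J$ a {\it multi-soliton} if some chain ends at zero. Poles may be repeated any number of times. This class contains the abelian solutions of \cite{LP1,LP2}. Those are built from dressing factors with projectors of finite rank, and such a factor splits into rank-one factors along a flag in the range of its projector that is invariant under $\Omega(\mu)$.

If $\widetilde J=0$, then $\omega(\bar\mu)\xi=\bar s\xi$. This determines $\xi$ as a squeezed state, and $J$ is the current $J_{\mu,s}$ of the one-soliton
\begin{equation}\label{one}
\Phi_{\mu,s}\ =\ 1-(1-\mu/\bar\mu)\,\xi\xi^\dagger
\end{equation}
of \cite{LP1}, which moves rigidly with velocity $\vec v(\mu)$.

\head{Main result}
Let $J$ be any solution of (\ref{eom}) in $\Xc$.

\medskip\noindent
{\bf(I)} {\it There is a free solution $R$ such that $\e^{-tD}J(t)$ converges weakly to $R(0)$, both for $t\to-\infty$ and for $t\to+\infty$. The poles $\mu_k$ of $J$ are at most countable, and their multiplicities $q_k$ satisfy}
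\begin{equation}\label{ineq}
\|J\|^2\ \ge\ \|R\|^2+8\sum_k q_k\,|\im\mu_k| .
\end{equation}

\noindent
{\bf(II)} {\it If equality holds in (\ref{ineq}), there are compact sets $\Kc_k\subset\Xc$ and elements $W_k(t)\in\Kc_k$ such that, with $\vec v_k=\vec v(\mu_k)$ and for every $m$,
\begin{equation}\label{res}
\lim_{t\to\pm\infty}\Bigl\|J(t)-R(t)-\sum_{k\le m}\tau_{\vec v_kt}W_k(t)\tau_{\vec v_kt}^\dagger\Bigr\|^2
\ =\ 8\sum_{k>m}q_k\,|\im\mu_k| .
\end{equation}
The set $\Kc_k$ consists of multi-soliton data with the single pole $\mu_k$. If $q_k=1$ and $(\mu_k,s_k)$ is a bound state, the $k$th term on the left is $J_{\mu_k,s_k}(t)$. Equality holds for every multi-soliton, with $R=0$. It also holds if $A(0)$ and $B(0)$ are finite matrices in the Fock basis and $\Omega(\zeta)$ has no eigenvalue for real $\zeta$.}

\medskip\noindent
{\bf(III)} {\it For all data in a dense $G_\delta$ subset of $\Pc$, equality holds in (\ref{ineq}) and every $q_k$ is one. For such data there is a real finite-energy solution $\chi$ of the linear wave equation such that, with $\Phi_k=\Phi_{\mu_k,s_k}$ and $a=t,x,y$,
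\begin{equation}\label{main}
\lim_{m\to\infty}\ \limsup_{t\to\pm\infty}\
\Bigl\|\,i\Phi^\dagger\pa_a\Phi-\pa_a\chi-\sum_{k\le m}i\Phi_k^\dagger\pa_a\Phi_k\Bigr\|\ =\ 0 .
\end{equation}
Writing $\mu_k=\e^{\eta_k-i\varphi_k}$, the energy is}
\begin{equation}\label{Esum}
E\ =\ E[\chi]+8\pi\sum_k\cosh\eta_k\,\sin\varphi_k .
\end{equation}

\noindent
{\bf(IV)} {\it Let $J^0$ be a multi-soliton whose chain has distinct poles, with bound states $(\mu_k,s_k)$. For every $\epsilon>0$ there are $\delta,t_0>0$ with the following property. If $\|J(0)-J^0(0)\|<\delta$, then $J$ has bound states $(\mu_k',s_k')$ within $\epsilon$ of $(\mu_k,s_k)$. Moreover, $J(t)$ is within $\epsilon$ of $J^0(t)$ for $|t|\le t_0$, and within $\epsilon$ of $\sum_kJ_{\mu_k',s_k'}(t)$ for all $|t|\ge t_0$.}

\section{Radiation}

\head{Free waves}
For real spectral parameter write $\zeta=\cot\beta$ with $0<\beta<\pi$, and put $e_\beta=(\cos\beta,\sin\beta)$. We rescale the Lax operator to
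\begin{equation}
L=\sin^2\!\beta\ \Omega=\ell+V,\qquad \ell=t+x\sin2\beta+y\cos2\beta,\qquad V=\sin\beta\ e_\beta\cdot J .
\end{equation}
A {\it test function} is a real measurable function $f(\beta,s)$, of class $C^3$ in $s$, with $|\pa_s^jf|\le c/\langle s\rangle$ for $0\le j\le3$. Here $\langle s\rangle^2=1+s^2$. We suppress the argument $\beta$, write $f'=\pa_sf$, and define
\begin{equation}
\Gamma_f(J,t)=\int_0^\pi e_\beta\,f'(L)\,d\beta,\qquad F_f(t)=\Gamma_f(0,t).
\end{equation}
Insert $f=\int\hat f(\beta,p)\,\e^{ips}dp$. Then $F_f$ is a superposition of the plane waves $e_\beta\e^{ip\ell}$, which solve $\pa_tF=DF$. Almost every spatial momentum occurs twice, with opposite frequencies and orthogonal vectors $e_\beta$. Plancherel's theorem gives $\|F_f\|^2=\pi\iint|p|\,|\hat f|^2dp\,d\beta<\infty$, and it shows that the $F_f(0)$ are dense in $\Xc$.

\head{Decay}
All our decay estimates come from
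\begin{equation}
\varrho(t)^2\ :=\ \Bigl\|\int_0^\pi\langle\ell\rangle^{-2}d\beta\,\Bigr\|_\infty\ \longrightarrow\ 0\qquad(|t|\to\infty).
\end{equation}
To prove this, note that $\ell=t+\e^{-2i\beta a^\dagger a}y\,\e^{2i\beta a^\dagger a}$. The integral is therefore diagonal in the Fock basis, with entries $\pi\int h_n(s)^2\langle s+t\rangle^{-2}ds$, where $h_n$ are the normalized Hermite functions. Each entry tends to zero as $|t|\to\infty$. It is also at most $\pi^2\sup h_n^2=O(n^{-1/6})$ \cite[Theorem 8.91.3]{szego}, so the convergence is uniform in $n$.

The Cauchy--Schwarz inequality gives $\|F_f(t)\|_\infty\le c_f\varrho(t)$. By density, every free solution tends to zero in operator norm.

Next, a test function satisfies $|f'(s)-f'(s')|\le c_f|s-s'|/\langle s'\rangle$. For $|s-s'|\le\langle s'\rangle/2$ this is the mean value theorem, and otherwise it holds because $f'$ is bounded. For hermitian $V\in L^2$, the difference $f'(\ell+V)-f'(\ell)$ is obtained from $V$ by applying the divided difference of $f'$ to the commuting self-adjoint operators of left multiplication by $\ell+V$ and right multiplication by $\ell$ on $L^2$ \cite{BS}. Its norm is thus at most $c_f\|V\langle\ell\rangle^{-1}\|$. If $V=\sum_jc_j(\beta)V_j$ is a finite sum with $|c_j|\le1$, Cauchy--Schwarz yields
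\begin{equation}\label{decay}
\int_0^\pi\|f'(\ell+V)-f'(\ell)\|\,d\beta\ \le\ c_f\,\varrho(t)\sum_j\|V_j\| .
\end{equation}
In particular,
\begin{equation}\label{GF}
\|\Gamma_f(J,t)-F_f(t)\|\ \le\ c_f\,\varrho(t)\,\|J\| .
\end{equation}

\head{Conserved functionals}
The derivative of $f'(L)$ in a hermitian direction $V_1\in L^2$ is
\begin{equation}
-\int dp\ p\,\hat f\int_0^pdp'\ \e^{ip'L}\,V_1\,\e^{i(p-p')L}.
\end{equation}
This converges in $L^2$, because $\int p^2|\hat f|\,dp$ is bounded in $\beta$. It is continuous in $(J,t)$, and its trace against $V_2$ is symmetric in $V_1,V_2$. Hence $\Gamma_f$ is continuous with values in $\Xc$ and is the gradient of
\begin{equation}
I_f(J,t)\ =\ \int_0^1\langle\Gamma_f(rJ,t),J\rangle\,dr .
\end{equation}

Now let $J$ be a solution, and put $Z=f'(L)$ for fixed $\beta$. Then $[\Omega,Z]=0$, and (\ref{lax}) gives $(\pa_t+\vec v\cdot\vec\nabla)Z=[K,Z]$. By (\ref{comb}) these two relations amount to $XZ=-i[A,Z]$ and $YZ=-i[B,Z]$. They say that $(\zeta Z,Z)$ is a distributional solution of
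\begin{equation}\label{adj}
\pa_t\Gamma\ =\ D\Gamma+\bigl(-i[B,\Gamma_2],\ i[A,\Gamma_2]\bigr).
\end{equation}
Multiplying by $\sin\beta$ and integrating, we see that $\Gamma_f(J(t),t)$ solves (\ref{adj}) in $\Xc$.

Equation (\ref{adj}) is the adjoint of the linearization of (\ref{eom}). So $\langle\Gamma_f,\delta J\rangle$ is constant for every solution $\delta J$ of the linearized equation. As a function of the initial data, $I_f(J(t),t)-I_f(J(0),0)$ therefore has zero derivative. It vanishes at $J(0)=0$, so $I_f$ is conserved.

\head{The radiation field}
By (\ref{GF}),
\begin{equation}
\bigl|\langle F_f(0),\e^{-tD}J(t)\rangle-I_f(J(0),0)\bigr|\ \le\ c_f\,\varrho(t)\,\|J\|^2 .
\end{equation}
The family $\e^{-tD}J(t)$ is bounded and the $F_f(0)$ are dense. Hence it has one and the same weak limit $R(0)$ at both ends of time, characterized by $\langle F_f,R\rangle=I_f$. This is the first claim of (I).

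We note two consequences. First, $I_f$ is continuous in the data, so $\|R\|$ is lower semicontinuous on $\Xc$. Second, undressing does not change $R$. Indeed, the components of $J-\widetilde J$ are bounded and of rank at most two, while $\|F_f(t)\|_\infty\to0$.

\section{Large-time asymptotics}

\head{Moving frames}
Fix a pole $\mu$ and a chain in which it occurs $q=q(\mu)$ times, with eigenvalues $s^1,\dots,s^q$. Suppose that $|t_n|\to\infty$ and that $J^\mu(t_n)$ converges weakly to $W$. We claim that $W$, read as data at $t=0$, can be undressed successively at $(\mu,s^1),\dots,(\mu,s^q)$.

Consider one step of the chain, with pole $\nu$. In the frame moving with $\vec v(\nu)$, the operator $\omega(\nu)$ is independent of time and the currents are bounded. So (\ref{eig}) bounds $\xi$ in $\Hc^1$, and $\alpha_0,\alpha_1$ are bounded as well. Along a subsequence, $\xi$ converges strongly in $\Hc$ and weakly in $\Hc^1$. If $\nu\ne\mu$, the two frames drift apart. Then $\xi$ tends weakly to zero in the frame of $\mu$, and so does the change (\ref{undress}) of the currents. If $\nu=\mu$, then (\ref{eig}), (\ref{alpha}) and (\ref{undress}) pass to the limit, since no product in them has more than one factor that converges only weakly. This proves the claim. By (\ref{step}),
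\begin{equation}\label{profile}
\|W\|^2\ \ge\ 8q\,|\im\mu| .
\end{equation}

Equality holds exactly when the $q$ steps end at zero. Let $\Kc$ be the set of all data that can be reduced to zero by steps at $(\mu,s^1),\dots,(\mu,s^q)$. The limit argument just given shows that $\Kc$ is weakly sequentially closed. The norm is constant on it, so $\Kc$ is compact in $\Xc$. For $q=1$ it is the single point $J_{\mu,s^1}(0)$.

\head{Energies}
Take $m$ distinct poles and a sequence $|t_n|\to\infty$ along which each $J^{\mu_k}(t_n)$ has a weak limit $W_k$. The translates of the $W_k$ by $\vec v_kt_n$ are asymptotically orthogonal to one another. They are also asymptotically orthogonal to $R(t_n)$, which tends to zero in operator norm. Expanding the square, we get
\begin{equation}\label{bessel}
\lim_{n\to\infty}\Bigl\|J(t_n)-R(t_n)-\sum_{k\le m}\tau_{\vec v_kt_n}W_k\tau^\dagger_{\vec v_kt_n}\Bigr\|^2
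\ =\ \|J\|^2-\|R\|^2-\sum_{k\le m}\|W_k\|^2 .
\end{equation}
The left side is nonnegative, so (\ref{profile}) gives (\ref{ineq}). In particular, a compact part of the open lower half-plane contains only finitely many poles. This completes (I).

Suppose now that (\ref{ineq}) is an equality. Letting $m$ grow in (\ref{bessel}), we see that every weak limit $W_k$ saturates (\ref{profile}) and so lies in the corresponding set $\Kc_k$. Choose $W_k(t)\in\Kc_k$ closest to $J^{\mu_k}(t)$ in a metric for the weak topology on bounded sets. Then $J^{\mu_k}(t)-W_k(t)$ tends weakly to zero. Every sequence $|t_n|\to\infty$ has a subsequence along which the $W_k(t_n)$, $k\le m$, converge in norm, and (\ref{bessel}) applies to it. This proves (\ref{res}).

\head{Absence of scattering}
For a multi-soliton, (\ref{step}) gives $\|J\|^2\le8\sum_kq_k|\im\mu_k|$. So (\ref{ineq}) is an equality with $R=0$, and (\ref{res}) applies with finitely many terms. A compact subset of $L^2$ is uniformly localized. Thus all lumps belonging to $\mu_k$ stay at bounded distance from the line $\vec v_kt$, in the past and in the future. In the right-angle scattering of \cite{ward2,LP2}, lumps of equal asymptotic velocity separate like $|t|^{1/2}$. No abelian multi-soliton can do this, whatever the order of its poles.

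\head{Stability}
To prove (IV), take solutions with $J_n(0)\to J^0(0)$ and times $|t_n|\to\infty$. By Appendix~A, $J_n$ has bound states $(\mu_k^n,s_k^n)\to(\mu_k,s_k)$. Along a subsequence, $J_n(t_n)$ has a weak limit $W_k$ in the frame moving with $\vec v(\mu_k^n)$. As above, $(\mu_k,s_k)$ is a bound state of $W_k$, and the frames drift apart.

The computation (\ref{bessel}), with $R$ omitted, has the right side $\|J^0\|^2-\sum_k\|W_k\|^2$. Since $\|J^0\|^2=8\sum_k|\im\mu_k|$, (\ref{profile}) forces this to vanish and gives $W_k=J_{\mu_k,s_k}(0)$. One-solitons depend continuously on $(\mu,s)$, so
\[
\Bigl\|J_n(t_n)-\sum_kJ_{\mu_k^n,s_k^n}(t_n)\Bigr\|\ \to\ 0 .
\]
The sequences were arbitrary, which proves the claim for $|t|\ge t_0$. For $|t|\le t_0$ it follows from continuity of the flow, after decreasing $\delta$.

\section{Finite matrices}

\head{A determinant for the poles}
Let $\Hc_N$ be the span of $|0\rangle,\dots,|N\rangle$, and suppose that $A$ and $B$ are supported on $\Hc_N$ at $t=0$. The variable $\lambda=(\zeta+i)/(\zeta-i)$ maps the lower half-plane to the unit disc and equals $\e^{2i\beta}$ on its boundary. We work with
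\begin{equation}\label{T}
T(\lambda)\ =\ \frac{\Omega(\zeta)}{(\zeta-i)^2}\ =\ \frac i{\sqrt2}(a^\dagger-\lambda^2a)+\frac{\lambda^2-1}{4i}A-\frac{(\lambda-1)^2}4B ,
\end{equation}
which equals $\lambda L$ on the circle.

For $|\lambda|<1$ every eigenvector lies in $\Hc_{N-1}$. Indeed, let $T\xi=z\xi$ and $S_j^2=\sum_{n\ge j}(n+1)|\xi_n|^2$. For $j\ge N$ the components of the equation above level $j$ give $S_j\le(|\lambda|^2+\sqrt{2/j}\,|z|)S_j$. So $\xi$ has finitely many components. Its top level is below $N$, since $T$ would otherwise raise it.

To $\phi\in\Hc_N$ assign a polynomial of degree at most $N$,
\begin{equation}
\hat\phi(z)\ =\ \det\bigl[(T-z)|0\rangle,\dots,(T-z)|N-1\rangle,\ \phi\,\bigr].
\end{equation}
Its coefficient of $z^N$ is $\pm\phi_N$, and $\widehat{T\phi}=z\hat\phi$ for $\phi\in\Hc_{N-1}$. Let $d(\lambda)$ be the determinant of the linear map $\phi\mapsto\hat\phi$. It is a polynomial in $\lambda$.

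It vanishes exactly when $T(\lambda)$ has an eigenvector in $\Hc_{N-1}$. If there is one, all $\hat\phi$ vanish at its eigenvalue. Conversely, the kernel of the map is a $T$-invariant subspace of $\Hc_{N-1}$. So the poles are the zeros of $d$ in the open disc. At $\lambda=1$ the currents drop out of (\ref{T}), and $d(1)\ne0$. Under the assumption in (II), $d$ has no zero on the circle.

Undressing at a pole $\mu$ keeps the currents supported on $\Hc_N$. The factor $b$ preserves $\Hc_{N-1}$ and $\Hc_N$ and has the same determinant on both. So the new polynomial of $\phi$ is the old polynomial of $b\phi$, and
\begin{equation}\label{dstep}
\widetilde d\ =\ \frac{\zeta-\bar\mu}{\zeta-\mu}\ d .
\end{equation}
Each step removes one zero from the disc. After finitely many steps, $d$ has no zero in the closed disc. We assume this in the next two paragraphs.

\head{Spectral density}
There is a unique $\gamma(\lambda)\in\Hc_N$ with $\hat\gamma=1$, and it is holomorphic on the closed disc. By induction, $\widehat{T^j\gamma}=z^j$ for $j\le N$. Hence $\gamma,T\gamma,\dots,T^j\gamma$ is a basis of $\Hc_j$ for every $j\ge N$.

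We compute the spectral measure of $L$ in the vector $\gamma$ for $|\lambda|=1$. Let $\Pi$ project onto $\Hc_N$. For $\im z>0$, eliminating the levels above $N$ gives
\begin{equation}
\Pi(L-z)^{-1}\Pi=M(z)^{-1},\qquad M(z)=\Pi(L-z)\Pi-\kappa_N(z)\,|N\rangle\langle N| ,
\end{equation}
where the functions $\kappa_n$ do not depend on $J$:
\[
\kappa_0=-z-\sqrt\pi\,\Bigl(\int\frac{\e^{-s^2}ds}{s-z}\Bigr)^{-1},\qquad \kappa_n=-z-\frac n{2\kappa_{n-1}} .
\]
By induction, $\kappa_N$ extends continuously to real $z=s$, with positive imaginary part. A null vector of $M(s)$ would therefore have vanishing $N$th component and be an eigenvector of $L$ in $\Hc_{N-1}$. So $M(s)$ is invertible, and the spectral measure has a continuous density $w$. By Cramer's rule and $\hat\gamma=1$,
\begin{equation}
\pi w(s)\ =\ \im\langle\gamma|M^{-1}\gamma\rangle\ =\ \im\kappa_N\ |\langle N|M^{-1}\gamma\rangle|^2\ =\ \frac{\im\kappa_N}{|\det M|^2}.
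\end{equation}
For $J=0$ the vector $\gamma$ is a multiple of $|0\rangle$ and the density is Gaussian. Taking the quotient of the two densities, we find
\begin{equation}\label{w}
w(s)={\rm const}\cdot\e^{-s^2-2h(s)},\qquad
h(s)=\log\bigl|\det\bigl(1+V\,\Pi(\ell-s-i0)^{-1}\Pi\bigr)\bigr| .
\end{equation}
The entries of $\Pi(\ell-s-i0)^{-1}\Pi$ are Cauchy transforms of Schwartz functions. They and their $s$-derivatives are $O(1/\langle s\rangle)$. The determinant has no zero on $[0,\pi]\times\R$, and $V$ carries a factor $\sin\beta$. Hence
\begin{equation}
f\ =\ -\frac{2h}{\pi\sin\beta}
\end{equation}
is a test function.

\head{Reconstruction of the currents}
On finite combinations of Fock states define $Q(\lambda)$ by $Q\,p(T)\gamma=p'(T)\gamma$ for polynomials $p$. Its matrix elements are holomorphic on the closed disc. For $J=0$ it is $Q_0=-i\sqrt2\,a$, and therefore $Q(1)=Q_0$ for every $J$.

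On the circle, $\lambda Q$ maps $p(L)\gamma$ to $p'(L)\gamma$. Integrating by parts against the weight (\ref{w}), as one does for Freud's equations for orthogonal polynomials, we obtain an identity of matrices:
\begin{equation}
\lambda Q+(\lambda Q)^\dagger\ =\ -(\log w)'(L)\ =\ 2L+2h'(L).
\end{equation}
Subtract $\lambda Q_0+(\lambda Q_0)^\dagger=2\ell$ and put $\Xi=\lambda(Q-Q_0)$. This gives
\begin{equation}\label{V}
V\ =\ -h'(L)+\tfrac12(\Xi+\Xi^\dagger).
\end{equation}
The matrix elements of $\Xi$ vanish at $\lambda=0$ and $\lambda=1$, and $\cot\beta=i(\lambda+1)/(\lambda-1)$. So both $\Xi$ and $\Xi\cot\beta$ are holomorphic on the closed disc and have mean zero on the circle. On the other hand, $\int_0^\pi(\cot\beta,1)\,V\,d\beta=\frac\pi2J$. Integrating (\ref{V}) against $(\cot\beta,1)$ therefore yields
\begin{equation}\label{recon}
J(0)\ =\ \Gamma_f(J(0),0).
\end{equation}

By (\ref{eom}), $J(t)$ itself solves the linear equation (\ref{adj}). So does $\Gamma_f(J(t),t)$, and by (\ref{recon}) the two agree for all times. Now (\ref{GF}) gives $\|J(t)-F_f(t)\|\to0$. Thus $R=F_f$ and $\|J\|=\|R\|$.

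\head{Sum rule}
We return to the data before undressing. The steps (\ref{dstep}) do not change $R$, so (\ref{step}) gives
\begin{equation}\label{sumrule}
\|J\|^2\ =\ \|R\|^2+8\sum|\im\mu| ,
\end{equation}
where the sum runs over the zeros of $d$ in the disc, counted with their order. Hence (\ref{ineq}) is an equality, and the proof of (II) is complete.

\section{Generic configurations}

\head{Semicontinuity}
Counting each pole once, define
\begin{equation}
{\cal N}(J)\ =\ \|J\|^2-\|R\|^2-8\sum_k|\im\mu_k| .
\end{equation}
By (I) it is nonnegative. It vanishes exactly when (\ref{ineq}) is an equality and all $q_k=1$. We saw that $\|R\|$ is lower semicontinuous. So is the sum, because bound states survive small perturbations (Appendix~A). Hence $\{{\cal N}<\epsilon\}$ is open in $\Pc$ for every $\epsilon>0$.

These sets are dense. Finite matrices are dense in $H^1$, so any $\Phi$ in $\Pc$ is a limit of fields $\Phi'=1+\textrm{(finite matrix)}$. The unitary fields $\Phi'(\Phi'^\dagger\Phi')^{-1/2}$ have the same form, and they converge to $\Phi$ since $H^1$ is a Banach algebra. We may thus assume that $\Phi-1$ is supported on $\Hc_{N-1}$ and that $A,B$ are supported on $\Hc_N$. By Appendix~B, an arbitrarily small change of $A$ makes the zeros of $d$ simple and moves them off the circle. Then ${\cal N}=0$ by (\ref{sumrule}).

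The map $\Phi\mapsto\Phi^\sharp$ is a homeomorphism of $\Pc$. By Baire's theorem,
\begin{equation}
{\cal N}(J)\ =\ {\cal N}(J^\sharp)\ =\ 0
\end{equation}
defines a dense $G_\delta$ subset of $\Pc$. From now on $\Phi$ lies in it. Then (\ref{res}) is (\ref{main}) for the derivatives $\pa_u$ and $\pa_x$, with $R=(A_R,B_R)$ in place of the gradient of $\chi$. It remains to treat $C$.

\head{The third current}
We have
\begin{equation}\label{conj}
\Phi^\dagger x\Phi=x+\tfrac12(A-C),\qquad \Phi^\dagger y\Phi=y-B .
\end{equation}
With (\ref{sharp}) this gives $\Phi^\dagger\Ic\,\Omega^\sharp(\zeta)\,\Ic\Phi=\zeta^2\Omega(-1/\zeta)$. So the bound states of $J^\sharp$ are $(-1/\mu_k,s_k/\mu_k^2)$, and by (\ref{one}) the corresponding one-solitons are the $\Phi_k^\sharp$. Apply (\ref{res}) to $J^\sharp$ and undo the parity. In the sense of the double limit in (\ref{main}), we get
\begin{equation}\label{right}
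\Phi\,(C,B)\,\Phi^\dagger\ \simeq\ (C_R,B_R')+\sum_k\Phi_k\,(C_k,B_k)\,\Phi_k^\dagger ,
\end{equation}
where $B_k,C_k$ are the currents of $\Phi_k$, and
\begin{equation}\label{free2}
\pa_uC_R=\pa_xB_R',\qquad \pa_vB_R'=\pa_xC_R .
\end{equation}
We must conjugate the terms of (\ref{right}) with $\Phi$.

For the radiation, (\ref{conj}) and (\ref{decay}) give $\|\Phi^\dagger F_f\Phi-F_f\|\to0$. By density the same holds for every free solution. Applied to $\Phi^\sharp$, this shows that conjugation with $\Phi$ changes $(C_R,B_R')$ by $o(1)$.

For the $k$th soliton we pass to its frame, where $\Phi_k$ is static. Let $\Phi_{(n)}=\Phi^{\mu_k}(t_n)$ with $|t_n|\to\infty$. By (\ref{conj}), $\Phi_{(n)}$ and $\Phi_{(n)}^\dagger$ are uniformly bounded on $\Hc^1$. Along a subsequence they converge strongly on $\Hc$ to a unitary $\Phi_\infty$ and its adjoint, and $\pa_y\Phi_\infty\in L^2$.

By Section~5, $B^{\mu_k}(t_n)$ tends weakly to $B_k$, so $\pa_x\Phi_\infty=-i\Phi_\infty B_k$. Thus $\Phi_\infty\Phi_k^\dagger$ is independent of $x$. Its $y$-derivative is square integrable and independent of $x$, hence zero. So $\Phi_\infty$ is a constant phase times $\Phi_k$. It follows that conjugation with $\Phi$ turns the $k$th term of (\ref{right}) into $(C_k,B_k)+o(1)$. Altogether,
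\begin{equation}
(C,B)\ \simeq\ (C_R,B_R')+\sum_k(C_k,B_k).
\end{equation}

Comparing the two expansions of $B$, we see that $B_R-B_R'$ tends to zero in $L^2$. Its Fourier transform has the form $c_+\e^{i|\vec p|t}+c_-\e^{-i|\vec p|t}$ with $c_\pm\in L^2$, whose squared norm tends to $\|c_+\|^2+\|c_-\|^2$. Hence $B_R=B_R'$.

The free equation for $R$ and (\ref{free2}) now say that $(A_R,B_R,C_R)=(\pa_u,\pa_x,\pa_v)\chi$ with $\pa_u\pa_v\chi=\pa_x^2\chi$. This proves (\ref{main}). Finally, (\ref{energy}) gives
\begin{equation}
E\ =\ E[\chi]+4\pi\sum_k|\im\mu_k|\,\bigl(1+|\mu_k|^{-2}\bigr),
\end{equation}
which is (\ref{Esum}). The proof of (III) is complete.

\section{Conclusions}

The asymptotic splitting, the absence of scattering and the additivity of the energy found in \cite{LP1} are properties of generic solutions of the noncommutative abelian model, for every $\theta>0$. Solitons and waves of any amplitude pass through one another without deflection, displacement or change of shape. This is a nonperturbative counterpart of the vanishing tree amplitudes of \cite{LPS}. The negative mode of \cite{DLP} does not destroy the solitons in the integrable dynamics.

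Some questions remain. We have not decided whether (\ref{ineq}) can be strict, so the resolution is not established for every finite-energy solution. At a multiple pole we have shown that the lumps stay together, but we have not determined their internal motion. The $U(n)$ models with $n\ge2$ are not covered. Their lumps do scatter \cite{LP2}, so (II) cannot carry over unchanged.

\appendix

\section{Persistence of bound states}

Let $(\mu,s)$ be a bound state of $J$. We show that all data sufficiently close to $J$ have a bound state in any prescribed neighborhood of $(\mu,s)$.

For $\im\zeta<0$, the operators $\Omega(\zeta)-z:\Hc^1\to\Hc$ form a holomorphic Fredholm family of index $-1$. This remains true if the currents depend holomorphically on further complex parameters. Locally, the set where the kernel is nontrivial is the set where a holomorphic $(j+1)\times j$ matrix has rank below $j$. It is therefore analytic, and each of its components has codimension at most two \cite{EN}.

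The point $(\mu,s)$ is isolated in this set. By (I), the pole $\mu$ is isolated. The eigenvalues of $\Omega(\mu)$ form an analytic subset of $\C$, so it suffices to show that they are bounded. Suppose that $z_n\to\infty$ are eigenvalues, and translate so that $\omega(\mu)-z_n$ becomes $\omega(\mu)$. The translated currents tend weakly to zero, and the translated unit eigenvectors are bounded in $\Hc^1$. A limit of these would be a null vector of $\omega(\mu)$, which is impossible.

Choose a small closed ball around $(\mu,s)$ that contains no other bound state. On its boundary $\Omega(\zeta)-z$ is injective with closed range. If $J'$ is close to $J$, the same holds for the currents $J+\epsilon(J'-J)$ with complex $|\epsilon|<2$. Consider the analytic set of points $(\zeta,z,\epsilon)$ with nontrivial kernel and $(\zeta,z)$ in the ball. It contains $(\mu,s,0)$, so it has dimension at least one. Its projection to the $\epsilon$-disc is proper. The fibres are compact analytic subsets of an open ball and hence finite. By Remmert's proper mapping theorem the image is an analytic set of dimension one, so it is the whole disc. The fibre over $\epsilon=1$ contains the required bound state.

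\section{Generic finite matrices}

Fix a unitary $\Phi$ with $\Phi-1$ supported on $\Hc_{N-1}$, and let $A$ range over the hermitian matrices on $\Hc_N$. We show that for almost every $A$ the zeros of $d$ are simple and lie off the unit circle.

At $\lambda=\pm1$ the operator $T$ does not involve $A$. There $L$ equals $y$ and $-\Phi^\dagger y\Phi$, respectively, and has no eigenvector, so $d(\pm1)\ne0$. At any other point of the circle, the equation $L\xi=s\xi$ with $\xi\in\Hc_{N-1}$ prescribes $A\xi\in\Hc_N$. This is an affine condition of real codimension $2N+1$ on $A$. The parameters $\beta$, $s\in\R$ and $[\xi]\in\C P^{N-1}$ make up only $2N$ real dimensions. So the matrices $A$ with a zero of $d$ on the circle form a null set.

Next regard $d$ as a polynomial in the entries of an arbitrary complex block $T:\Hc_{N-1}\to\Hc_N$. Its zero set consists of the blocks with an eigenvector. This is the image of an affine bundle over $\C\times\C P^{N-1}$ and hence irreducible. So $d$ is a power of an irreducible polynomial. For $T|j\rangle=t_j|j+1\rangle$ one computes $d=\pm\prod_{j=0}^{N-1}t_j^{\,j+1}$, which is linear in $t_0$. Hence $d$ itself is irreducible.

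Now let $A$ be complex. For fixed $\lambda\ne\pm1$, (\ref{T}) maps $A$ affinely onto all blocks, so $d(\lambda,\cdot)$ is irreducible. For no value of $\lambda$ does it vanish identically. Therefore $d$ has no repeated factor as a polynomial in $(\lambda,A)$. Its discriminant and its leading coefficient with respect to $\lambda$ are then nonzero polynomials in $A$. They vanish only on a null set of hermitian matrices, and outside that set all zeros of $d$ are simple.

\end{document}
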